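\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\abs}[1]{{|{#1}|}}
\newcommand{\rd}[1]{{\lfloor{#1}\rfloor}}
\newcommand{\pair}[2]{\langle{#1},{#2}\rangle}

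\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Minimal log discrepancies and cyclic covers]{A short proof of the ACC for minimal log discrepancies on smooth threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kawakita's theorem that minimal log discrepancies on smooth threefolds satisfy the ACC\@. A cyclic cover reduces the problem to divisors of order one, which can be followed through smooth charts of weighted blow-ups. The proof uses no generic limits and makes the uniform $\fm$-adic semi-continuity effective.
\end{abstract}

\maketitle

\section{Introduction}
Shokurov conjectured that minimal log discrepancies in a fixed dimension satisfy the ascending chain condition (ACC) when the coefficients of the boundaries satisfy the descending chain condition (DCC). Together with lower semi-continuity, this would give the termination of flips \cite{Sh04}. The conjecture is difficult even on a smooth variety, because nothing bounds the degree of the boundary. Kawakita \cite{K23} proved it on smooth threefolds, completing the work carried out in \cite{K15} and \cite{K21}. The aim of this paper is to prove his theorem and its three companions by a short direct argument.

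Throughout, $I$ is a fixed non-empty set of positive real numbers satisfying the DCC\@. The notation $\fa\in I$ for an $\bR$-ideal $\fa=\prod_j\fa_j^{r_j}$ means that every $r_j$ lies in $I$. On a germ $x\in X$, the ideal of $x$ is denoted by $\fm$, the log discrepancy of a divisor $E$ by $a_E(X,\fa)$ and the minimal log discrepancy by $\mld_x(X,\fa)$. The next four theorems are the main results of \cite{K23}.

\begin{theorem}[ACC for minimal log discrepancies]\label{thm:main}
The numbers $\mld_x(X,\fa)$, where $x\in X$ ranges over the germs of smooth threefolds and $\fa\in I$ over the $\bR$-ideals on $X$, satisfy the ACC\@.
\end{theorem}

\begin{theorem}[ACC for $a$-lc thresholds]\label{thm:alc}
Let $a\ge0$. Consider the real numbers $t\ge0$ such that $\mld_x(X,\fa\fb^t)=a$ for some germ $x\in X$ of a smooth threefold and some $\bR$-ideals $\fa,\fb\in I$ with $\fb$ non-trivial at $x$. These numbers satisfy the ACC\@.
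\end{theorem}

\begin{theorem}[Uniform $\fm$-adic semi-continuity]\label{thm:adic}
There is a positive integer $l$, determined by $I$, such that
\[
\mld_x(X,\fa)=\mld_x(X,\textstyle\prod_j(\fa_j+\fm^l)^{r_j})
\]
for every germ $x\in X$ of a smooth threefold and every $\bR$-ideal $\fa=\prod_j\fa_j^{r_j}\in I$.
\end{theorem}

\begin{theorem}[Boundedness]\label{thm:bound}
There is a positive integer $l'$, determined by $I$, such that for every germ $x\in X$ of a smooth threefold and every $\bR$-ideal $\fa\in I$, some divisor $E$ with $a_E(X)\le l'$ computes $\mld_x(X,\fa)$.
\end{theorem}

We derive all four from one inequality, which appears to be new.

\begin{theorem}\label{thm:estimate}
There is a positive real number $\varepsilon$, determined by $I$, such that for every germ $x\in X$ of a smooth threefold and every $\bR$-ideal $\fa\in I$, some divisor $F$ computing $\mld_x(X,\fa)$ satisfies
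\[
\ord_F\fa\ge(1+\varepsilon)(a_F(X)-3\ord_F\fm).
\]
\end{theorem}

If $(X,\fa)$ is log canonical, then $\ord_F\fa\le a_F(X)$ and the inequality bounds the ratio $\ord_F\fa/\ord_F\fm$. Hence $F$ does not see a fixed high power of $\fm$, and one is left with a bounded family of ideals. When $I\subset n^{-1}\bZ$, we obtain an explicit $l$ in Theorem~\ref{thm:adic} which grows like $n^4$, and this order is optimal (Remark~\ref{rmk:effective}). The same argument also recovers the following case of Kawakita's subsequent theorem on a fixed threefold \cite{K24}.

\begin{corollary}\label{crl:klt}
Theorems~\textup{\ref{thm:main}} to~\textup{\ref{thm:bound}} remain true on any fixed germ $x\in X$ of a klt threefold, with $l$ and $l'$ determined by $X$ and $I$.
\end{corollary}

The proof in \cite{K23} compares a sequence of ideals with its generic limit. It relies on the $\fm$-adic semi-continuity of lc thresholds \cite{dFEM10}, the study of lc centres over a formal power series ring \cite{K15}, the reduction to canonical pairs \cite{K21}, precise inversion of adjunction and lower semi-continuity \cite{EMY03}, and an argument of Han, Liu and Luo \cite{HLL22} for passing from finite sets to DCC sets. The paper \cite{K24} reduces a fixed threefold to the smooth case, and a recent preprint of Chen and Lin \cite{CL26} treats bounded threefolds through an analysis of towers of blow-ups. We use none of these results. Apart from resolution of singularities, our only substantial inputs are the threefold minimal model program and the description of divisorial contractions to a smooth point \cite{K01}, both of which already underlie \cite{K21}. They enter the proof of the theorems only through Lemma~\ref{lem:exist}, which concerns a single $\bR$-ideal and asserts nothing uniform.

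Here is a sketch of the argument. Let $E$ compute $\mld_x(X,\fa)$ and let $S$ be the exceptional divisor of the blow-up of $x$. After taking a root of the equation of $S$, we may suppose that $\ord_ES=1$. The degree of this cover need not be bounded, because Theorem~\ref{thm:estimate} is homogeneous in the valuation $\ord_F$. As long as $E$ has log discrepancy less than one with respect to the weak transform of the ideal, there is a weighted blow-up with weights $(w_1,w_2,1)$ whose exceptional divisor has the same property. We choose $(w_1,w_2)$ minimal. The key observation is that $E$ then has its centre in the smooth chart of this blow-up (Proposition~\ref{prp:centre}), where it again has order one along the exceptional divisor. Thus the step can be repeated without meeting a singular point. Minimality also bounds the weights (Proposition~\ref{prp:gap}), so each step adds at least $1+\varepsilon$ times as much to the order of $\fa$ as to the discrepancy. The last exceptional divisor provides $F$.

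Several ingredients have precedents. Improving a pair by divisorial contractions until the weak transform becomes canonical is the strategy of \cite[section~5]{K21}. Stepanov \cite{St11} combined \cite{K01} with a finiteness property of Newton polyhedra to prove the ACC for canonical thresholds, and Proposition~\ref{prp:gap} is a variant of his argument. The auxiliary weight in Lemma~\ref{lem:lattice} is that of a Kawamata blow-up \cite{Ka96}. Comparison with such weights is a familiar tool for canonical thresholds, as in \cite{CCW24}. The cover is the usual base change of semistable reduction, and the implications amongst Theorems~\ref{thm:main} to~\ref{thm:bound} are known from \cite{MN18} and \cite{K21}. Our contribution is the reduction to order one, together with Proposition~\ref{prp:centre}.

\section{Preliminaries}
Our notation agrees with that of \cite{K23}. The ground field $k$ is algebraically closed of characteristic zero, and germs are taken at closed points. We write $\bN$ for the set of non-negative integers and $\bN_+$ for that of positive integers.

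An $\bR$-\textit{ideal} on a variety $X$ is a finite formal product $\fa=\prod_j\fa_j^{r_j}$ of non-zero coherent ideal sheaves with real exponents $r_j>0$. (In Theorems~\ref{thm:main} to~\ref{thm:bound}, a zero factor could be replaced by a high power of $\fm$.) Let $X$ be normal and let $\Delta$ be a divisor such that $K_X+\Delta$ is $\bQ$-Cartier. Let $E$ be a divisor \textit{over} $X$, that is, a prime divisor on a normal variety $Y$ with a birational morphism $\pi\colon Y\to X$, which need not be proper. We identify $E$ with its valuation $\ord_E$ and set $\ord_E\fa=\sum_jr_j\ord_E\fa_j$ and
\[
a_E(X,\Delta,\fa)=1+\ord_E(K_Y-\pi^*(K_X+\Delta))-\ord_E\fa.
\]
We omit $\Delta$ or $\fa$ when it is trivial. The \textit{discrepancy} of $E$ is $d_E(X)=a_E(X)-1$. Thus $a_E(X,\fa)<1$ if and only if $\ord_E\fa>d_E(X)$.

The \textit{minimal log discrepancy} $\mld_x(X,\fa)$ is the infimum of $a_E(X,\fa)$ over the divisors $E$ with centre $x$. Either it is a non-negative minimum or it is $-\infty$. A divisor $E$ with centre $x$ \textit{computes} it if $E$ attains the minimum in the former case, and if $a_E(X,\fa)<0$ in the latter.

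Let $r$ be the least element of $I$ and let $\Sigma$ be the set of finite sums of elements of $I$, including zero. The set $\Sigma$ satisfies the DCC and contains $\ord_E\fa$ whenever $\fa\in I$. In particular, every sequence in $\Sigma^d$ has a subsequence which is non-decreasing in each component.

\begin{notation}\label{ntn:weight}
Let $x_1,x_2,x_3$ be a regular system of parameters on the germ $x\in X$ of a smooth threefold. For $w=(w_1,w_2)\in\bN_+\times\bN$ and $s\in\bR^3$, we put
\[
\abs{w}=w_1+w_2,\qquad\pair{w}{s}=w_1s_1+w_2s_2+s_3.
\]
For $f\in\sO_{X,x}\subset k[[x_1,x_2,x_3]]$, the order $\ord_wf$ is the least value of $\pair{w}{s}$ for the monomials $x^s=x_1^{s_1}x_2^{s_2}x_3^{s_3}$ occurring in $f$. The \textit{$x_3$-chart} of the weighted blow-up with $\wt(x_1,x_2,x_3)=(w_1,w_2,1)$ is
\[
\pi\colon X'=(x_1=y_1x_3^{w_1},\ x_2=y_2x_3^{w_2})\subset X\times\bA^2\to X.
\]
After $X$ is shrunk about $x$, the threefold $X'$ is smooth and $S'=(x_3=0)$ is a smooth prime divisor on it. One has $\ord_{S'}=\ord_w$ and $K_{X'}=\pi^*K_X+\abs{w}S'$.
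\end{notation}

We quote the classification on which the proof depends.

\begin{theorem}[Kawakita {\cite[theorem~1.2]{K01}}]\label{thm:divcont}
Let $Y\to X$ be a $K_Y$-negative extremal divisorial contraction from a $\bQ$-factorial terminal threefold. If the exceptional divisor is mapped to a smooth point $x$ of $X$, then about $x$ the contraction is the weighted blow-up with $\wt(x_1,x_2,x_3)=(w_1,w_2,1)$ for a regular system $x_1,x_2,x_3$ of parameters and coprime positive integers $w_1,w_2$.
\end{theorem}

It is needed only for the following well-known consequence, as in \cite{St11}.

\begin{lemma}\label{lem:exist}
Let $\fa$ be an $\bR$-ideal on the germ $x\in X$ of a smooth threefold. If $\mld_x(X,\fa)<1$, then $\ord_w\fa>\abs{w}$ for some regular system of parameters and some $w\in\bN_+^2$.
\end{lemma}

\begin{proof}
Take a divisor $E$ with centre $x$ such that $a_E(X,\fa)<1$. Adding a high power of $\fm$ to each factor of $\fa$ and lowering the exponents slightly, we keep this inequality and increase no order. Hence we may assume that $\fa=\fb^q$ for an $\fm$-primary ideal $\fb$ and a rational number $q$. The canonical threshold $c=\min_Gd_G(X)/\ord_G\fb$, taken over the divisors $G$ with centre $x$, is less than $q$.

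By \cite[proposition~2.10]{Co95}, there is a $K_Y$-negative extremal divisorial contraction $Y\to X$ from a $\bQ$-factorial terminal threefold whose exceptional divisor $G$ has $a_G(X,\fb^c)=1$. Indeed, for a $\bQ$-factorial terminalisation $W$ of $(X,\fb^c)$, the $K_W$-MMP over $X$ ends with $X$, and one takes its last step. The centre of $G$ is $x$ because $\ord_G\fb>0$. By Theorem~\ref{thm:divcont}, $\ord_G=\ord_w$ for suitable parameters and $w$. Then $\ord_w\fb^q>\ord_w\fb^c=\abs{w}$.
\end{proof}

The next two lemmas are standard as well.

\begin{lemma}\label{lem:derivation}
Let $x_1,x_2,x_3$ be a regular system of parameters on the germ $x\in X$ of a smooth threefold and let $E$ be a divisor over $X$ whose centre contains $x$. Put $\theta_i=x_i\,\partial/\partial x_i$ and $\kappa=a_E(X)-\ord_E(x_1x_2x_3)$. Let $f\in\sO_{X,x}$.
\begin{enumerate}
\item\label{itm:euler}
One has $\kappa\ge0$ and $\ord_E(c_0f+\sum_ic_i\theta_if)\ge\ord_Ef-\kappa$ for all $c_0,\ldots,c_3\in k$.
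\item\label{itm:curve}
If the centre of $E$ is the curve $C=(x_1=x_3=0)$, then $\ord_Ef\le d_E(X)\ord_Cf$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f\neq0$. A wedge product of logarithmic differentials $dg/g$ has at most a simple pole along $E$. The form $\omega=\bigwedge_idx_i/x_i$ has order $\kappa-1$ along $E$, so $\kappa\ge0$. Replacing $dx_i/x_i$ by $df/f$ turns $\omega$ into $(\theta_if/f)\omega$, so $\ord_E(\theta_if/f)\ge-\kappa$. This proves (\ref{itm:euler}).

In (\ref{itm:curve}), it follows that $\partial/\partial x_i$ for $i=1,3$ lowers $\ord_E$ by at most $\kappa+\ord_Ex_i\le d_E(X)$. Some derivative of $f$ of order $\ord_Cf$ with respect to $x_1,x_3$ does not vanish along $C$ and thus has order zero along $E$.
\end{proof}

\begin{lemma}\label{lem:family}
For each $N\in\bN_+$ there is an integer $l'$ with the following property. On the germ $x\in X$ of a smooth threefold, every ideal $\fc$ with $\fm^N\subset\fc\subset\fm$ has a log resolution on which all prime divisors $E$ with centre $x$ satisfy $a_E(X)\le l'$.
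\end{lemma}

\begin{proof}
Such an ideal is pulled back from $\bA^3$ by an \'etale morphism, so we may assume that $X=\bA^3$. The ideals $\fc$ are parametrised by a closed subscheme $H$ of a finite union of Grassmannians of $\fm/\fm^N$. Given a smooth locally closed subvariety $Z$ of $H$, take a log resolution of the universal ideal on $X\times Z$. By generic smoothness, its fibres over a dense open subset of $Z$ are log resolutions of the corresponding ideals, and their discrepancies are amongst those of the total space. We conclude by noetherian induction on $H$.
\end{proof}

\section{Minimal weights}
In this section, $x\in X$ is the germ of a smooth threefold with a regular system $x_1,x_2,x_3$ of parameters, and $\fa=\prod_j\fa_j^{r_j}$ is an $\bR$-ideal on $X$. We order $\bN_+^2$ componentwise.

\begin{definition}
A \textit{minimal weight} of $\fa$ is a minimal element of the set
\[
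\sfW(\fa)=\{w\in\bN_+^2\mid\ord_w\fa>\abs{w}\}.
\]
\end{definition}

Let $\Gamma(\fa)\subset\bR^3$ be the set of sums $\sum_jr_js^{(j)}$ in which $s^{(j)}\in\bN^3$ is the exponent of a monomial occurring in some element of $\fa_j$. Then $\ord_w\fa$ is the minimum of $\pair{w}{p}$ for $p\in\Gamma(\fa)$. To $p=(p_1,p_2,p_3)$ we attach the affine function
\[
\lambda_p(v)=\pair{v}{p}-\abs{v}=(p_1-1)v_1+(p_2-1)v_2+p_3.
\]
Thus $w\in\sfW(\fa)$ if and only if $\lambda_p(w)>0$ for all $p\in\Gamma(\fa)$.

\begin{lemma}\label{lem:lattice}
Let $w$ be a minimal weight of $\fa$ with $w_2\ge2$. Then some $p\in\Gamma(\fa)$ has the following properties.
\begin{enumerate}
\item\label{itm:mult}
$p_1+p_3+\lambda_p(w)\le1$.
\item\label{itm:outside}
If $v\in\bN_+^2$ satisfies $v_2<w_2$ and $v_2/w_2\le v_1/w_1$, then $v_2/w_2<v_1/w_1$ and $\lambda_p(v)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w=gw'$ with $g\in\bN_+$ and $w'\in\bN_+^2$, then $g\lambda_p(w')=\lambda_p(w)+(g-1)p_3>0$ for all $p\in\Gamma(\fa)$. Hence $w_1$ and $w_2$ are coprime by minimality. Take $u\in\bZ^2$ such that
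\[
u_1w_2-u_2w_1=1,\qquad0<u_2<w_2.
\]
Then $0<u_1\le w_1$, so $u\notin\sfW(\fa)$ by minimality again. Choose $p\in\Gamma(\fa)$ with $\lambda_p(u)\le0$. For all integers $0\le n<m$, one has
\begin{equation}\label{eqn:affine}
\lambda_p(mu-nw)=m\lambda_p(u)-n\lambda_p(w)-(m-n-1)p_3\le-n\lambda_p(w).
\end{equation}
For $w_2u-u_2w=(1,0)$ this reads
\begin{equation}\label{eqn:mult}
p_1+p_3+u_2\lambda_p(w)\le1,
\end{equation}
which gives (\ref{itm:mult}).

Write the vector in (\ref{itm:outside}) as $v=mu-nw$ in the basis $u,w$ of $\bZ^2$. Then $m=v_1w_2-v_2w_1\ge0$. The inequalities $0<mu_2-nw_2<w_2$ show that $m\neq0$ and $n=\rd{mu_2/w_2}$. Hence $v_2/w_2<v_1/w_1$ and $0\le n<m$, and \eqref{eqn:affine} yields $\lambda_p(v)\le0$.
\end{proof}

Observe that every $v\in\bN_+^2$ with $v\not\ge w$ satisfies the hypothesis of (\ref{itm:outside}), possibly after the indices $1$ and $2$ are interchanged, and that this hypothesis forces $w_2\ge2$.

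The first consequence is that a non-canonical divisor of order one has its centre in the $x_3$-chart.

\begin{proposition}\label{prp:centre}
Let $w$ be a minimal weight of $\fa$. Let $E$ be a divisor over $X$ with centre $x$ such that $\ord_Ex_3=1$ and $a_E(X,\fa)<1$. Then $\ord_Ex_1\ge w_1$ and $\ord_Ex_2\ge w_2$.
\end{proposition}

\begin{proof}
Put $v=(\ord_Ex_1,\ord_Ex_2)$, so that $\ord_Ex^t=\pair{v}{t}$ for every monomial $x^t$ and the number $\kappa$ in Lemma~\ref{lem:derivation} equals $d_E(X)-\abs{v}$. Suppose that $v\not\ge w$. By symmetry, we may assume that $v$ is as in Lemma~\ref{lem:lattice}(\ref{itm:outside}). For $\rho=v_2/w_2$, one has the identity
\begin{equation}\label{eqn:positive}
\pair{v}{t}=(v_1-\rho w_1)t_1+(1-\rho)t_3+\rho\pair{w}{t},
\end{equation}
in which all three coefficients are positive.

Let $x^s$ be a monomial occurring in $f\in\fa_j$. We shall isolate it by the operator
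\[
D=\prod_{0\le i<s_1}(\theta_1-i)\prod_{0\le i<s_3}(\theta_3-i)\prod_{\ord_w\fa_j\le i<\pair{w}{s}}(w_1\theta_1+w_2\theta_2+\theta_3-i),
\]
where $i$ runs through integers. This operator multiplies each monomial by a constant, which is non-zero for $x^s$. Every monomial $x^t$ in $f$ has $\pair{w}{t}\ge\ord_w\fa_j$, so those surviving in $Df$ satisfy
\[
t_1\ge s_1,\qquad t_3\ge s_3,\qquad\pair{w}{t}\ge\pair{w}{s}.
\]
By \eqref{eqn:positive}, they have $\pair{v}{t}>\pair{v}{s}$ unless $t=s$. Therefore $\ord_EDf=\pair{v}{s}$. Each factor of $D$ lowers $\ord_E$ by at most $\kappa$ by Lemma~\ref{lem:derivation}(\ref{itm:euler}), whence
\[
\ord_E\fa_j\le\ord_Ef\le\pair{v}{s}+\kappa(s_1+s_3+\pair{w}{s}-\ord_w\fa_j).
\]

Let $p=\sum_jr_js^{(j)}$ be the point in Lemma~\ref{lem:lattice}. Apply the last inequality to $s=s^{(j)}$ and take the sum with coefficients $r_j$. Since $\ord_w\fa>\abs{w}$ and $\kappa\ge0$, we obtain
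\[
\ord_E\fa\le\abs{v}+\lambda_p(v)+\kappa(p_1+p_3+\lambda_p(w))\le\abs{v}+\kappa=d_E(X).
\]
This contradicts $a_E(X,\fa)<1$.
\end{proof}

The second consequence supplies the number $\varepsilon$ in Theorem~\ref{thm:estimate}.

\begin{proposition}\label{prp:gap}
There is a positive real number $\varepsilon$, determined by $I$, such that $\Sigma$ does not meet the open interval $(1,1+\varepsilon)$ and such that $\ord_w\fa\ge(1+\varepsilon)\abs{w}$ whenever $w$ is a minimal weight of an $\bR$-ideal $\fa\in I$.
\end{proposition}

\begin{proof}
For $p,q\in\Sigma^3$, consider the set
\[
\sfV(p,q)=\{v\in\bN_+^2\mid\lambda_p(v)>0,\ \lambda_q(v)>0\},
\]
which can only grow when the components of $p$ and $q$ increase. A minimal weight $w$ of $\fa\in I$ is the least element of some $\sfV(p,q)$. Indeed, take $p\in\Gamma(\fa)\subset\Sigma^3$ from Lemma~\ref{lem:lattice} if $w_2\ge2$ and arbitrarily in $\Gamma(\fa)$ if $w_2=1$, and take $q$ likewise with the indices $1$ and $2$ interchanged.

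Suppose that there were infinitely many distinct minimal weights $w^{(i)}$, $i\in\bN_+$, of $\bR$-ideals with exponents in $I$. Express $w^{(i)}$ as the least element of $\sfV(p^{(i)},q^{(i)})$. Passing to a subsequence, we make $(p^{(i)},q^{(i)})\in\Sigma^6$ non-decreasing. Then $w^{(1)}\in\sfV(p^{(i)},q^{(i)})$ and hence $w^{(i)}\le w^{(1)}$ for all $i$, which is impossible.

Thus all minimal weights satisfy $\abs{w}\le L$ for some $L\in\bN_+$ determined by $I$. By the DCC, one can choose $\varepsilon$ so that $\Sigma$ meets none of the open intervals $(m,(1+\varepsilon)m)$ for $m=1,\ldots,L$.
\end{proof}

\section{Divisors of order one}
We fix $\varepsilon$ as in Proposition~\ref{prp:gap}. In this section, $Y$ is a smooth threefold, $S$ is a smooth prime divisor on $Y$ and $\fb\in I$ is an $\bR$-ideal on $Y$. In both propositions below, we are free to replace $Y$ by an open subset meeting the centre of $E$.

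\begin{proposition}\label{prp:one}
For every divisor $E$ over $Y$ with $\ord_ES=1$, there is a divisor $F$ over $Y$ such that
\[
\ord_FS=1,\qquad a_F(Y,\fb)\le a_E(Y,\fb),\qquad\ord_F\fb\ge(1+\varepsilon)d_F(Y).
\]
\end{proposition}

\begin{proof}
We argue by induction on $d_E(Y)\in\bN$. If $E=S$ or $a_E(Y,\fb)\ge1$, then $F=S$ will do. Hence we assume that $a_E(Y,\fb)<1$ and that the centre of $E$ is a curve or a point in $S$.

\textit{Step}~1.
We find a regular system $x_1,x_2,x_3$ of parameters at a closed point $y$ of the centre, and a weight $w$, such that
\begin{equation}\label{eqn:step}
\ord_Ex_1\ge w_1,\quad\ord_Ex_2\ge w_2,\quad\ord_Ex_3=1,\quad\ord_w\fb\ge(1+\varepsilon)\abs{w}.
\end{equation}

If the centre is a curve $C$, then take a smooth point $y$ of $C$ and parameters for which $S=(x_3=0)$ and $C=(x_1=x_3=0)$. Put $w=(1,0)$. Lemma~\ref{lem:derivation}(\ref{itm:curve}) shows that $\ord_w\fb=\ord_C\fb$ is greater than one. As it belongs to $\Sigma$, it is at least $1+\varepsilon$.

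If the centre is a point $y$, then Lemma~\ref{lem:exist} gives parameters for which $\sfW(\fb)$ is non-empty. Add to $x_3$ a general constant multiple of a local equation of $S$. This achieves $\ord_Ex_3=1$, and it changes no $\ord_w$ for $w\in\bN_+^2$ because $x_3$ has the least weight. By Propositions~\ref{prp:centre} and~\ref{prp:gap}, a minimal weight $w$ of $\fb$ satisfies \eqref{eqn:step}.

\textit{Step}~2.
Let $\pi\colon Y'\to Y$ be the $x_3$-chart for $w$, with exceptional divisor $S'$, as in Notation~\ref{ntn:weight}. By \eqref{eqn:step}, $E$ is a divisor over $Y'$ and $\ord_ES'=1$. Since $\pi(S')\subset S$, the divisor $\pi^*S-S'$ is effective. It has order zero along $E$, so we may remove its support from $Y'$ and assume that $\pi^*S=S'$.

Let $\fb'\in I$ be the weak transform of $\fb$, obtained by dividing the pull-back of each factor $\fb_j$ by $x_3^{\ord_w\fb_j}$. Every divisor $G$ over $Y'$ with $\ord_GS'=1$ satisfies
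\begin{equation}\label{eqn:add}
d_G(Y)=d_G(Y')+\abs{w},\qquad\ord_G\fb=\ord_G\fb'+\ord_w\fb.
\end{equation}
In particular $d_E(Y')<d_E(Y)$, and the inductive hypothesis for $Y'$, $S'$, $\fb'$ and $E$ provides a divisor $F$ with $\ord_FS=\ord_FS'=1$. By \eqref{eqn:step} and \eqref{eqn:add},
\begin{gather*}
a_E(Y,\fb)-a_F(Y,\fb)=a_E(Y',\fb')-a_F(Y',\fb')\ge0,\\
\ord_F\fb\ge(1+\varepsilon)d_F(Y')+(1+\varepsilon)\abs{w}=(1+\varepsilon)d_F(Y).\qedhere
\end{gather*}
\end{proof}

A cyclic cover removes the restriction on the order.

\begin{proposition}\label{prp:cover}
For every divisor $E$ over $Y$ with $\ord_ES>0$, there are a divisor $F$ over $Y$ and a positive integer $e$ such that
\begin{gather*}
e\ord_FS=\ord_ES,\qquad e\,a_F(Y,S,\fb)\le a_E(Y,S,\fb),\\
\ord_F\fb\ge(1+\varepsilon)a_F(Y,S).
\end{gather*}
\end{proposition}

\begin{proof}
Put $b=\ord_ES$. We may assume that $S$ is defined by a function $z$. Consider the cover
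\[
\mu\colon\tilde Y=(t^b=z)\subset Y\times\bA^1\to Y.
\]
The threefold $\tilde Y$ and the prime divisor $\tilde S=(t=0)$ are smooth, and one has $\mu^*S=b\tilde S$ and $K_{\tilde Y}+\tilde S=\mu^*(K_Y+S)$. For a divisor $\tilde G$ over $\tilde Y$, the restriction of $\ord_{\tilde G}$ to the function field of $Y$ is $e\ord_G$ for a divisor $G$ over $Y$ and the ramification index $e\in\bN_+$. The ramification formula \cite[proof of proposition~5.20]{KM98} gives
\begin{equation}\label{eqn:ramify}
a_{\tilde G}(\tilde Y,\tilde S)=e\,a_G(Y,S).
\end{equation}

Take $\tilde E$ lying over $E$. In the valuation ring of $E$, the function $z$ is a unit times the $b$-th power of a uniformiser. Hence the field extension is generated by a root of a unit and is unramified at $E$. It follows that $\ord_{\tilde E}\tilde S=1$.

Proposition~\ref{prp:one}, applied to $\tilde E$ and $\tilde\fb=\fb\sO_{\tilde Y}\in I$, yields a divisor $\tilde F$ with $\ord_{\tilde F}\tilde S=1$. Since both divisors have order one along $\tilde S$, its two inequalities can be written as
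\[
a_{\tilde F}(\tilde Y,\tilde S,\tilde\fb)\le a_{\tilde E}(\tilde Y,\tilde S,\tilde\fb),\qquad\ord_{\tilde F}\tilde\fb\ge(1+\varepsilon)a_{\tilde F}(\tilde Y,\tilde S).
\]
Let $e\ord_F$ be the restriction of $\ord_{\tilde F}$. Then $e\ord_FS=b$, and the other two assertions follow from \eqref{eqn:ramify}.
\end{proof}

\section{Proof of theorems}
We begin with the inequality and deduce the other statements in turn.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:estimate}}]
Let $Y\to X$ be the blow-up of $x$ and let $S$ be the exceptional divisor. Every divisor $G$ over $Y$ satisfies
\[
\ord_G\fm=\ord_GS,\qquad a_G(X)=a_G(Y,S)+3\ord_GS.
\]
Apply Proposition~\ref{prp:cover} to $\fb=\fa\sO_Y$ and a divisor $E$ computing $\mld_x(X,\fa)$. The resulting divisor $F$ has centre $x$ and satisfies the required inequality. Moreover $e\,a_F(X,\fa)\le a_E(X,\fa)$. If $\mld_x(X,\fa)=-\infty$, then $a_F(X,\fa)$ is therefore negative. Otherwise $0\le a_F(X,\fa)\le e\,a_F(X,\fa)\le\mld_x(X,\fa)$. In both cases $F$ computes $\mld_x(X,\fa)$.
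\end{proof}

In the remaining proofs, we discard the factors of $\fa$ which are trivial at $x$, and we write $\fa(n)=\prod_j(\fa_j+\fm^n)^{r_j}$ for $n\in\bN_+$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:adic}}]
Take an integer
\begin{equation}\label{eqn:l}
l>r^{-1}(3+6\varepsilon^{-1}),
\end{equation}
where $r=\min I$. The sequence $\mld_x(X,\fa(n))$ is non-increasing. It equals $\mld_x(X,\fa)$ for large $n$, as one sees from a divisor computing the latter. Hence it suffices to show that $\mld_x(X,\fa(n+1))\ge\mld_x(X,\fa(n))$ for $n\ge l$. We may assume that $\mld_x(X,\fa(n))\ge0$, in which case $\sum_jr_j\le\mld_xX=3$.

Let $F$ be the divisor given by Theorem~\ref{thm:estimate} for $\fa(n+1)$ and put $m=\ord_F\fm$. Then
\[
(1+\varepsilon)(a_F(X)-3m)\le\ord_F\fa(n+1)\le\ord_F\fa(n)+3m\le a_F(X)+3m.
\]
Consequently
\[
\ord_F\fa(n)\le a_F(X)\le(3+6\varepsilon^{-1})m<rnm.
\]
Thus $\ord_F(\fa_j+\fm^n)<\ord_F\fm^n$ for every $j$, which implies that $\ord_F\fa(n+1)=\ord_F\fa(n)$. We obtain $a_F(X,\fa(n+1))\ge\mld_x(X,\fa(n))\ge0$. Since $F$ computes $\mld_x(X,\fa(n+1))$, this is the desired inequality.
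\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:bound}}]
If $\fa$ has more than $3/r$ factors, then a divisor computing $\mld_xX=3$ computes $\mld_x(X,\fa)=-\infty$. Otherwise, for $l$ in Theorem~\ref{thm:adic}, the ideal $\fc=\fm\prod_j(\fa_j+\fm^l)$ contains $\fm^N$ with $N=1+l\rd{3/r}$. The log resolution of $\fc$ in Lemma~\ref{lem:family} is also a log resolution of $\fm$ and $\fa(l)$. As $\fa(l)$ is trivial outside $x$, some divisor $E$ on it computes $\mld_x(X,\fa(l))=\mld_x(X,\fa)$. This divisor has $a_E(X)\le l'$, and it computes $\mld_x(X,\fa)$ because $a_E(X,\fa)\le a_E(X,\fa(l))$.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{thm:main}} and~\textup{\ref{thm:alc}}]
By Theorem~\ref{thm:bound}, every finite value of $\mld_x(X,\fa)$ has the form $i-\sigma$ with $i\in\{1,\ldots,l'\}$ and $\sigma\in\Sigma$. These numbers satisfy the ACC, which proves Theorem~\ref{thm:main}.

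Suppose that $\mld_{x_i}(X_i,\fa_i\fb_i^{t_i})=a$ as in Theorem~\ref{thm:alc} for a strictly increasing sequence of positive numbers $t_i$. The set $I\cup\bigcup_it_iI$ satisfies the DCC, so Theorem~\ref{thm:bound} provides divisors $E_i$ with centre $x_i$ and bounded $a_{E_i}(X_i)$ such that
\[
a=a_{E_i}(X_i)-\ord_{E_i}\fa_i-t_i\ord_{E_i}\fb_i.
\]
Along a subsequence, $a_{E_i}(X_i)$ is constant whilst $\ord_{E_i}\fa_i$ and $\ord_{E_i}\fb_i>0$ are non-decreasing. The right-hand side then decreases strictly, a contradiction.
\end{proof}

\begin{remark}\label{rmk:effective}
Suppose that $I\subset n^{-1}\bZ$ for some $n\in\bN_+$, and let $w$ be a minimal weight with $w_2\ge2$. In the proof of Lemma~\ref{lem:lattice} one has $\lambda_p(w)\ge1/n$, so $u_2\le n$ by \eqref{eqn:mult}. If $w_1=1$, then $w_2=u_2+1\le n+1$. If $w_1\ge2$, then $u'=w-u$ plays the role of $u$ when the indices are interchanged, so $u_1'\le n$ and $u_1u_2'=1+u_2u_1'\le n^2+1$. By symmetry, every minimal weight has $\abs{w}\le n^2+2n+2$. One can thus take $\varepsilon^{-1}=n(n^2+2n+2)$, and by \eqref{eqn:l} Theorem~\ref{thm:adic} holds with
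\[
l=6n^2(n^2+2n+2)+3n+1.
\]
The order $n^4$ cannot be improved. For $\fc=(x_1^{n+1},x_2^{n^2+n+1})\sO_X$, the pair $(X,\fc^{1/n})$ is not log canonical, whereas $(X,(\fc+\fm^l)^{1/n})$ is log canonical as long as $l\le n(n+1)(n^2+n+1)$.
\end{remark}

\begin{proof}[Proof of Corollary~\textup{\ref{crl:klt}}]
\textit{Step}~1.
We prove Theorem~\ref{thm:estimate} on $x\in X$ with $3$ replaced by a constant $c$, allowing $c$ and $\varepsilon$ to depend on $X$. A $\bQ$-factorial terminalisation of $X$ has isolated singularities. After shrinking $X$, we can therefore modify it only over $x$ to obtain a resolution $\pi\colon W\to X$ on which $\fm\sO_W$ defines a divisor with simple normal crossing support $T$, and
\[
\pi^*K_X=K_W+T+B-A
\]
for an effective $\bQ$-divisor $B$ and a $\bQ$-divisor $A$ supported in $T$. Fix $c\ge\mld_xX$ such that $\ord_GA\le c\ord_G\fm$ for all divisors $G$ over $W$. Let $\fd$ be the $\bR$-ideal defining $B$, and add its exponents to $I$.

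Let $E$ compute $\mld_x(X,\fa)$. If its centre lies on two components of $T$, then blow up their intersection and replace $T$ by its reduced inverse image. This operation is crepant for $K_W+T$ and decreases $\ord_ET$. Repeating it and then passing to an open subset, we reach a smooth threefold $Y\to W$ on which the reduced inverse image of the original $T$ is a smooth prime divisor $S$ with $\ord_ES>0$. The pull-back of $A$ is a multiple of $S$, and
\[
a_G(X)=a_G(Y,S)-\ord_GB+\ord_GA
\]
for all divisors $G$ over $Y$. Apply Proposition~\ref{prp:cover} to $\fb=(\fa\sO_Y)(\fd\sO_Y)$. The resulting $F$ has centre $x$ and satisfies $e\,a_F(X,\fa)\le a_E(X,\fa)$, so it computes $\mld_x(X,\fa)$ as before. Furthermore
\begin{align*}
\ord_F\fa&\ge(1+\varepsilon)(a_F(X)+\ord_FB-\ord_FA)-\ord_FB\\
&\ge(1+\varepsilon)(a_F(X)-c\ord_F\fm).
\end{align*}

\textit{Step}~2.
In the proofs of Theorems~\ref{thm:main} to~\ref{thm:bound}, the number $3$ served only as the constant in Theorem~\ref{thm:estimate} and as an upper bound for $\mld_xX$. We replace it by $c$. The noetherian induction in Lemma~\ref{lem:family} applies to the fixed germ $X$ in place of $\bA^3$. Finally, $a_E(X)$ takes only finitely many values up to a given bound, because it is positive and its denominator divides the index of $K_X$. With these changes, the same proofs give the corollary.
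\end{proof}

\end{document}
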